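\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\Aff}{\mathbb A}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Weak del Pezzo surfaces with global vector fields via normal forms]{Weak del Pezzo surfaces with global vector fields\\ via normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Martin and Stadlmayr, of weak del Pezzo surfaces with global vector fields over an algebraically closed field of any characteristic. The proof determines the negative curves, the connected automorphism schemes and the moduli. We show that such a surface is toric or has a plane model of one of three kinds. For each kind, the automorphism scheme is cut out by at most a few coefficient identities, which hold in all characteristics at once.
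\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$. A smooth projective surface $X$ over $k$ is a \emph{weak del Pezzo surface} if $-K_X$ is nef and big, and its degree is $d=K_X^2$. We write $G=\Aut_X^0$ for the identity component of its automorphism scheme. The Lie algebra of $G$ is $H^0(X,T_X)$, so $X$ has a non-zero vector field if and only if $G\neq1$.

Martin and Stadlmayr \cite{MS} classified the weak del Pezzo surfaces with $G\neq 1$. In characteristic $0$, the list was found independently by Cheltsov and Prokhorov \cite{CP}. The classification is the basis of later work on singular del Pezzo surfaces \cite{MS2} and on genus one fibrations \cite{St}. The only proof in all characteristics that we know of is that of \cite{MS}. It runs through eight levels of infinitely near points and computes, for each surface found, the action of $G$ on the newest exceptional curves. A surface usually turns up several times, and the arXiv version leaves about fifty of the resulting isomorphism checks to the reader.

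Our proof has no such induction. We first choose a good morphism $X\to\PP^2$, and only then compute. The labels of the cases are those of \cite{MS}, so the leading digit is the degree.

\begin{MainTheorem}[Martin--Stadlmayr]
A weak del Pezzo surface $X$ over $k$ satisfies $h^0(X,T_X)\neq0$ if and only if it is listed, for the characteristic of $k$, in Tables \ref{TT}--\ref{TC}. Every listed case exists, with the stated $(-2)$-curves, number of $(-1)$-curves (``lines'') and group scheme $\Aut_X^0$. No surface belongs to two cases. The cases $4A$, $3A$, $2A$, $2N$, $2R$, $1A$, $1J$, $1L$, $1Q$ have irreducible one-dimensional moduli, and each other case is a single surface.
\end{MainTheorem}

The tables present $X$ as the blow-up of $\PP^2$ in \emph{clusters}. A cluster of length $m$ consists of $m$ consecutive infinitely near points of a smooth branch. We use affine coordinates $x,y$ on $\Aff^2=\PP^2\setminus\ell$. In Tables \ref{TW}--\ref{TC}, the group $G$ consists of affine maps of the shape given in the caption. The letters in brackets vary subject to the stated relations, and letters that do not appear at all take the values $u=1$, $r=s=t=0$. Thus $h^0(X,T_X)$ is the number of letters in the bracket, and $G$ is non-reduced exactly in the cases marked $\dagger$.

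The assertion on moduli means that the case is a family over an open subset of the $\lambda$-line in which each isomorphism class occurs finitely often. We do not reproduce the drawings of negative curves in \cite{MS}. Instead, Subsection \ref{SCurves} identifies every negative curve explicitly, which determines the configuration.

\begin{Corollary}
There are $53$ cases if $p\neq2,3$, there are $61$ if $p=3$, and there are $75$ if $p=2$. A non-reduced automorphism scheme occurs in degree $d$ if and only if $p=2$ and $d\leq4$, or $p=3$ and $d\leq3$.
\end{Corollary}

\begin{Remark}
The idea of computing $G$ as a stabilizer in $\PGL_3$ is taken from \cite{MS}, and most of the branches in our tables occur there as auxiliary curves. Changing a plane model by contracting other chains of curves is classical, as are the transformation formulas for Weierstrass equations. What we add is the reduction in Proposition \ref{PReduction} and the uniform treatment of the resulting normal forms. No result of \cite{MS} or \cite{CP} is assumed.
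\end{Remark}

\begin{table}[H]\small
$$\begin{array}{|c|l|c|c|c|c|}\hline
\text{Case}&\text{Clusters}&(-2)\text{-curves}&\text{lines}&G&h^0(T_X)\\ \hline\hline
9A&\text{none}&\emptyset&0&\PGL_3&8\\
\PP^1\times\PP^1&&\emptyset&0&\PGL_2\times\PGL_2&6\\
\FF_2&&A_1&0&(\GG_a^3\rtimes\GL_2)/\mu_2&7\\ \hline
8A&P_1&\emptyset&1&12,13,23,32&6\\
7A&P_1,P_2&\emptyset&3&13,23&4\\
7B&P_{12}^2&A_1&2&12,13,23&5\\
6A&P_1,P_2,P_3&\emptyset&6&\text{diagonal}&2\\
6B&P_{13}^2,P_2&A_1&4&13&3\\
6D&P_{12}^2,P_2&2A_1&2&13,23&4\\
6F&P_{12}^3&A_2+A_1&1&12,13,23&5\\
5B&P_{12}^2,P_2,P_3&2A_1&5&\text{diagonal}&2\\
5D&P_{12}^2,P_{23}^2&A_2+A_1&3&23&3\\
4F&P_{13}^2,P_{23}^2,P_3&4A_1&4&\text{diagonal}&2\\
4G&P_{12}^2,P_{23}^2,P_3&A_2+2A_1&4&\text{diagonal}&2\\
4K&P_{12}^2,P_{23}^3&A_3+2A_1&2&23&3\\
3H&P_{12}^2,P_{23}^2,P_{31}^2&3A_2&3&\text{diagonal}&2\\ \hline
\end{array}$$
\caption{Toric surfaces, any $p$. The $P_i$ are the coordinate points, and $P_{ij}^m$ is the cluster of length $m$ at $P_i$ on the line $P_iP_j$. From $8A$ on, we list the off-diagonal matrix entries allowed in $G\subseteq\PGL_3$.}\label{TT}
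\end{table}

\begin{table}[H]\small
$$\begin{array}{|c|c|c|l|l|l|}\hline
m&(-2)\text{-curves}&a_i=1&p\neq2,3&p=3&p=2\\ \hline\hline
4&A_4&&5F\ [u,r,s,t]&5F\ [u,r,s,t]&5F\ [u,r,s,t]\\ \hline
5&D_5&&4L\ [u,r,t]&4L\ [u,r,t]&4Q\ [u,r,s,t]\\
&&a_1&&&4P\ [r,s,t]\\ \hline
6&E_6&&3J\ [u,t]&3M\ [u,r,t]&3R\ [u,s,t],\ r=s^2\\
&&a_1&&&3Q\ [s,t],\ r=s^2+s\\
&&a_2&&3L\ [r,t]&\\ \hline
7&E_7&&2I\ [u]&2M\ [u,r]&2Y\ [u,s,t],\ r=s^2\\
&&a_1&&&2W\ [t]\\
&&a_2&&2L\ [r]&\\
&&a_3&&&2X\ [s,t],\ r=s^2\\ \hline
8&E_8&&1D\ [u]&1I\ [u,r]&1T^\dagger\ [u,s,t],\ r=s^2,\ s^4=0\\
&&a_3&&&1S\ [t]\\
&&a_4&&1H\ [r]&\\ \hline
\end{array}$$
\caption{Weierstrass models: one cluster of length $m$ at infinity on $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x$. Unlisted $a_i$ vanish. Each surface has one line. Maps: $(u^2x+r,\ u^3y+u^2sx+t)$.}\label{TW}
\end{table}

\begin{table}[H]\small
$$\begin{array}{|c|c|c|l|l|l|}\hline
(m,n)&(-2)\text{-curves}&\text{lines}&p\neq2,\ a=0&p=2,\ a=0&p=2,\ a\neq0\\ \hline\hline
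(3,0)&A_2&2&6E\ [u,r,s,t]&6E\ [u,r,s,t]&\\
(3,1)&A_3&2&5E\ [u,r,t]&5E\ [u,r,t]&\\
(3,2)&A_4&3&4I\ [u,r]&4I\ [u,r]&\\
(3,3)&A_5+A_1&2&3I\ [u,r]&3I\ [u,r]&\\
(3,4)&A_7&2&2H\ [r]&2V^\dagger\ [u,r],\ u^4=1&\\ \hline
(4,1)&D_4&2&4J\ [u,t]&4O\ [u,r,t]&4N\ [r,t];\ a=1\\
(4,2)&D_5&3&3G\ [u]&3P\ [u,r]&3O\ [r];\ a=1\\
(4,3)&D_6+A_1&2&2G\ [u]&2U\ [u,r]&2T\ [r];\ a=1\\
(4,4)&D_8&2&&1R^\dagger\ [u,r],\ u^4=1&1Q\ [r];\ a=\lambda\\ \hline
(5,2)&E_6&4&2C\ [u]&2S^\dagger\ [u,r],\ r^2=0&\\
(5,3)&E_7+A_1&3&1C\ [u]&1P^\dagger\ [u,r],\ r^2=0&\\ \hline
\end{array}$$
\caption{Parabolic models: a cluster of length $m$ on $y=x^2+ax$, and one of length $n$ on $y=0$ (if $n\leq3$) or $y=x^{-2}$ (if $n=4$), both at $x=\infty$. Maps: $(ux+r,\ u^2y+sx+t)$.}\label{TP}
\end{table}

\begin{table}[H]\small
$$\begin{array}{|c|c|c|c|c||c|l|c|c|c|}\hline
\text{Case}&\text{Lengths}&(-2)&\text{lines}&G&\text{Case}&\text{Lengths}&(-2)&\text{lines}&G\\ \hline\hline
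6C&1,1,1;0&A_1&3&[u,r,t]&4C&2,1,1;1&A_2+A_1&6&[u]\\
5C&2,1,1;0&A_2&4&[u,r]&3D&2,2,1;1&A_3+2A_1&5&[u]\\
4H&3,1,1;0&A_3+A_1&3&[u,r]&2E&2,2,2;1&D_4+3A_1&4&[u]\\
4D&2,2,1;0&A_3&5&[u]&4B&1,1,1;2\ (\lambda=1)&3A_1&6&[u]\\
3B&2,2,2;0&D_4&6&[u]&3C&2,1,1;2\ (\lambda=1)&2A_2+A_1&5&[u]\\
3E&3,2,1;0&A_4+A_1&4&[u]&2D&2,2,1;2\ (\lambda=1)&2A_3+A_1&4&[u]\\
2B&3,2,2;0&D_5+A_1&5&[u]&4A&1,1,1;2&2A_1&8&[u]\\
2F&3,3,1;0&A_5+A_2&3&[u]&3A&2,1,1;2&2A_2&7&[u]\\
1B&3,3,2;0&E_6+A_2&4&[u]&2A&2,2,1;2&2A_3&6&[u]\\
5A&1,1,1;1&A_1&7&[u]&1A&2,2,2;2&2D_4&5&[u]\\ \hline
\end{array}$$
\caption{Star models with straight clusters, any $p$. Clusters of lengths $m_1,m_2,m_3$ lie at infinity on $y=0$, $x=0$, $x+y=0$, and one of length $m_0$ lies at the origin on $x+\lambda y=0$. In $4A$, $3A$, $2A$, $1A$ we have $\lambda\neq0,1$. Maps: $(ux+r,\ uy+t)$.}\label{TS}
\end{table}

\begin{table}[H]\small
$$\begin{array}{|c|l|c|c|c|l|c|}\hline
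\text{Case}&m_1,m_2,m_3&\varphi&(-2)\text{-curves}&\text{lines}&G&p\\ \hline\hline
4E&3,1,1&x^{-1}&A_3&4&[r]&\neq2\\
4M^\dagger&3,1,1&x^{-1}&A_3&4&[u,r],\ u^2=1&2\\
3F&4,1,1&x^{-2}&A_5&3&[r]&\neq3\\
3K^\dagger&4,1,1&x^{-2}&A_5&3&[u,r],\ u^3=1&3\\
2R&5,1,1\ (\lambda\in k)&x^{-2}+\lambda x^{-3}&D_6&3&[r]&2\\
1M^\dagger&6,1,1&x^{-2}&E_7&5&[r],\ r^2=0&2\\ \hline
3N^\dagger&3,2,1&x^{-1}&A_4&6&[u],\ u^2=1&2\\
2O^\dagger&3,2,2&x^{-1}&D_5&8&[u],\ u^2=1&2\\
2N^\dagger&3,3,1\ (\lambda\neq0,1)&x^{-1}&A_5&7&[u],\ u^2=1&2\\
2Q^\dagger&3,3,1&x^{-1}&A_5+A_1&5&[u],\ u^2=1&2\\
1J^\dagger&3,3,2\ (\lambda\neq0,1)&x^{-1}&E_6&13&[u],\ u^2=1&2\\
1K^\dagger&3,3,2&x^{-1}&E_6+A_1&8&[u],\ u^2=1&2\\
2P^\dagger&4,2,1&x^{-1}&A_5+A_1&6&[u],\ u^2=1&2\\
1N^\dagger&4,2,2&x^{-1}&D_6+2A_1&6&[u],\ u^2=1&2\\
1L^\dagger&4,3,1\ (\lambda\neq0,1)&x^{-1}&A_7&8&[u],\ u^2=1&2\\
1O^\dagger&4,3,1&x^{-1}&A_7+A_1&5&[u],\ u^2=1&2\\ \hline
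2K^\dagger&5,1,1&x^{-2}&D_6&3&[u],\ u^3=1&3\\
1F^\dagger&6,1,1&x^{-2}&E_7&5&[u],\ u^3=1&3\\
2J^\dagger&4,2,1&x^{-2}&A_6&4&[u],\ u^3=1&3\\
1E^\dagger&4,2,2&x^{-2}&D_7&5&[u],\ u^3=1&3\\
1G^\dagger&4,3,1&x^{-2}&A_8&3&[u],\ u^3=1&3\\ \hline
\end{array}$$
\caption{The other star models. The clusters lie on $y=\varphi(x)$ at $x=\infty$, on $x=\lambda/y$ at $y=\infty$, and at infinity on $x+y=0$. Here $\lambda=0$ unless stated otherwise. Maps: $(ux+r,\ uy+t)$.}\label{TC}
\end{table}

\section{Generalities}

\subsection{Plane models and their ``tails''}
A \emph{plane model} of $X$ is a birational morphism $X\to\PP^2$. The points blown up are its \emph{base points}, and those lying in $\PP^2$ itself are \emph{proper}. We use one symbol for a curve and its strict transforms. The following facts are standard \cite{De}, \cite[\S\S8.1--8.2]{Do}.

\begin{enumerate}
\item[(F1)] The negative curves on a weak del Pezzo surface are $(-1)$- and $(-2)$-curves. Apart from $\PP^1\times\PP^1$ and $\FF_2$, such a surface has a plane model, and in every plane model the $N=9-d\leq8$ base points form clusters. Conversely, the blow-up of clusters of total length at most $8$ is a weak del Pezzo surface if and only if no line passes through four base points and no smooth conic passes through seven.
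\item[(F2)] On such a blow-up, a negative curve that is not exceptional has degree and multiplicities
$$(1;1^3),\ (2;1^6),\ (3;2,1^7)$$
if it is a $(-2)$-curve, and
$$(1;1^2),\ (2;1^5),\ (3;2,1^6),\ (4;2^3,1^5),\ (5;2^6,1^2),\ (6;3,2^7)$$
if it is a $(-1)$-curve. A class in the second list is represented by a $(-1)$-curve if and only if it meets all $(-2)$-curves non-negatively.
\end{enumerate}

The \emph{tangent} of a cluster of length at least $2$ is the line through its first two points. A cluster is \emph{straight} if it lies on a line, and \emph{bent} if it has length at least $3$ and its first three points are not collinear. Otherwise it is a \emph{flex}: it has length at least $4$, and its tangent passes through exactly three of its points.

A \emph{chain} is a sequence $(E_1,\dots,E_m)$ of $(-2)$-curves followed by one $(-1)$-curve $E_m$, with $E_i\cdot E_{i+1}=1$ and no other intersections. The exceptional curves over a cluster form a chain, and every chain contracts to a cluster. A chain is a \emph{tail} at a further curve $C$ if $C\cdot E_1=1$ and $C\cdot E_i=0$ for $i>1$.

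\begin{Definition}
A \emph{star model} is a plane model together with a line $\ell$ containing three proper base points.
\end{Definition}

\begin{Lemma}\label{LTails}
\begin{enumerate}
\item A smooth rational curve $C$ with $C^2=1$ on a smooth projective rational surface is a line without base points in some plane model.
\item If a $(-2)$-curve $C$ on a weak del Pezzo surface has three pairwise disjoint tails, then there is a star model with $\ell=C$ whose clusters on $\ell$ are given by these tails.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $H^1(\mathcal O)=0$, restriction to $C$ shows that $|C|$ is base point free of dimension $2$. It defines a morphism to $\PP^2$ of degree $C^2=1$, and the contracted curves are disjoint from $C$.

(2) Contracting the three tails raises $C^2$ to $1$ and keeps $C$ smooth, so (1) applies.
\end{proof}

\subsection{Automorphism schemes of blow-ups}
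We use Blanchard's Lemma \cite[Theorem 7.2.1]{Br}: if $f\colon X\to Y$ is proper and $f_*\mathcal O_X=\mathcal O_Y$, then an action of a connected algebraic group scheme on $X$ descends uniquely to $Y$. The next lemma is known, and \cite{MS} refer to work of Neuman and Martin for it. We include a proof.

\begin{Lemma}\label{LBlowup}
Let $X$ be a smooth projective surface and $G=\Aut^0_X$.
\begin{enumerate}
\item Every integral curve $C\subset X$ with $C^2<0$ is $G$-stable.
\item If $X$ is the blow-up of a smooth surface $Y$ in a point $q$, then $G$ is the identity component of the stabilizer of $q$ in $\Aut_Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) As $H^0(C,\mathcal O_C(C))=0$, the curve is a reduced isolated point of the Hilbert scheme. The connected scheme $G$ therefore fixes it.

(2) The action of $G$ descends to $Y$ and preserves the exceptional curve $E$. Hence the composite $G\times E\to G\times\{q\}\to Y$ factors through $q$. The first arrow is faithfully flat, so $G$ fixes $q$. Conversely, the stabilizer of $q$ acts on $X$, because blowing up commutes with flat base change. The two constructions are mutually inverse, as one sees over $Y\setminus\{q\}$.
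\end{proof}

Let $R$ be a $k$-algebra. We say that $g\in\PGL_3(R)$ \emph{fixes} a cluster $q_1,\dots,q_m$ if $g$ fixes $q_1$, its lift fixes $q_2$, and so on. By Lemma \ref{LBlowup}, for any blow-up of clusters, $G$ is the identity component of the subgroup scheme of $\PGL_3$ that fixes them all. Moreover, $G$ preserves each line through two or more base points.

\section{Strategy of proof}

We first reduce to three kinds of plane models. We then express the condition of fixing a cluster through the coefficients of its branch.

\subsection{Choice of a plane model}

\begin{Proposition}\label{PReduction}
Let $X$ be a non-toric weak del Pezzo surface with $G\neq1$. Then $X$ has one of the following plane models.
\begin{enumerate}
\item[(W)] A \emph{Weierstrass model}: there is only one cluster, and it is a flex.
\item[(P)] A \emph{parabolic model}: there is a bent cluster of length $m$ with tangent $\ell$, and at most one other cluster. The latter is transversal to $\ell$ at a point of $\ell$ and is not bent. Its length $n\geq0$ satisfies $m-3\leq n\leq4$.
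\item[(S)] A star model.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that $X$ has no star model. Then the same holds for every surface obtained by blowing up only some of the base points of a plane model of $X$. Four points of $\PP^2$ in general position have trivial stabilizer, so every plane model has at most three clusters. Below, $Z=(q_1,\dots,q_m)$ is a cluster with tangent $T$ and exceptional curves $E_i$. For another proper base point $q$, we let $M_q$ be the line through $q_1$ and $q$.

\emph{Step 1: some cluster is not straight.} Suppose that all clusters are straight. If some triangle has all proper base points among its vertices and all tangents among its sides, then $X$ is toric. Such a triangle exists unless there are three proper base points $q_1,q,q'$ and the tangent at one of them, say $q_1$, misses the other two. In that case, on the blow-up of $q_1,q_2,q,q'$, the $(-2)$-curve $E_1$ has the disjoint tails $(E_2)$, $(M_q)$, $(M_{q'})$. Lemma \ref{LTails} gives a star model, a contradiction.

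\emph{Step 2: if $Z$ is a flex and $q$ is another proper base point, then some plane model of $X$ has a bent cluster of length $m-1$.} By (F1), $q\notin T$. On the blow-up of $Z$ and $q$, contract the disjoint chains
$$(T,E_3,\dots,E_m)\quad\text{and}\quad(E_1,M_q).$$
The curve $E_2$ meets only the second member of the first chain and the first member of the second. Its image is thus smooth with self-intersection $-2+2+1=1$. By Lemma \ref{LTails}(1), it becomes a line through exactly two points of the first new cluster, which is therefore bent.

So either (W) holds, or we may assume that $Z$ is bent.

\emph{Step 3: the tangent $T$ of a bent cluster $Z$ contains every proper base point.} If $q\notin T$, then on the blow-up of $q_1,q_2,q_3,q$ the $(-2)$-curve $E_2$ has the disjoint tails $(E_3)$, $(T)$, $(E_1,M_q)$. This is again a contradiction.

By (F1), there is now at most one other cluster, of length $n$ say, and it is transversal to $T$. Its tangent misses $q_1$, so Step 3 shows that it is not bent.

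\emph{Step 4: the inequalities.} On the blow-up of $q_1,q_2,q_3$, we may contract $(E_1,E_2,T)$ in place of $(E_1,E_2,E_3)$. This exchanges the roles of $T$ and $E_3$, and replaces $(m,n)$ by $(n+3,m-3)$. So we may assume $m-3\leq n$. If $n\geq5$, then $(m,n)=(3,5)$ and the second cluster is a flex. Steps 2 and 3 then give a model with $(m,n)=(4,4)$.
\end{proof}

\subsection{Stabilizers of clusters}

\begin{Lemma}\label{LJet}
Let $z,w$ be local coordinates at a point $q_1$ of a smooth surface. The cluster $q_1,\dots,q_m$ on a branch $w=f(z)$ determines, and is determined by, $f\bmod z^m$. Let $g$ be an automorphism over $R$ that fixes $q_1$ and carries the branch to $w=f'(z)$, with $f'\in zR[[z]]$. Then $g$ fixes the cluster if and only if $f'\equiv f\bmod z^m$.
\end{Lemma}

\begin{proof}
In the chart $(z,w/z)$ of the blow-up, the strict transform of the branch is $w/z=f(z)/z$. It meets the exceptional curve in the point given by the linear coefficient of $f$. The same holds for $f'$ over $R$, and the lift of $g$ carries the first strict transform to the second. So $g$ fixes $q_2$ if and only if the linear coefficients agree. Both claims follow by induction.
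\end{proof}

We apply this to two kinds of clusters of length $m$ at infinity. A cluster transversal to $\ell$ at the point at infinity of the $x$-axis lies on $y=\varphi(x)$ for a unique
\begin{equation}\label{ETrans}
\varphi=c_1+c_2x^{-1}+\dots+c_{m-1}x^{2-m}.
\end{equation}
Here the local coordinates are $(1/x,\,y/x)$. The tangent is $y=c_1$, and the cluster is bent if and only if $c_2\neq0$. If $m\geq4$, then $(c_2,c_3)\neq(0,0)$ by (F1).

A bent cluster with tangent $\ell$ at the point at infinity of the $y$-axis lies on $y=\varphi(x)$ for a unique
\begin{equation}\label{EBent}
\varphi=a_0x^2+a_1x+\dots+a_{m-3}x^{5-m},\qquad a_0\neq0.
\end{equation}
Here we use the local coordinates $(1/x,\,y/x^2-a_0)$ at $q_3$.

A map $g=(ux+r,\ vy+sx+t)$ carries $y=\varphi(x)$ to $y=\psi(x)$, where $\psi(ux+r)=v\varphi(x)+sx+t$. By Lemma \ref{LJet}, it fixes the cluster if and only if
\begin{equation}\label{EFix}
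\varphi(ux+r)\equiv v\varphi(x)+sx+t.
\end{equation}
Both sides are expanded in descending powers of $x$. They are compared down to $x^{2-m}$ in \eqref{ETrans} and down to $x^{5-m}$ in \eqref{EBent}.

\section{Proof of the Main Theorem: Classification}

Let $G\neq1$. In Subsections \ref{SToric}--\ref{SStar} we bring $X$ into one of the listed forms and compute $G$ for each form. Existence, negative curves and moduli are treated afterwards. Since $G$ is connected, an equation $u^n=1$ with $n\neq0$ in $k$ amounts to $u=1$. Likewise, $r^2+cr=0$ with $c\in k^\times$ amounts to $r=0$, and similarly for other separable equations.

\subsection{Toric surfaces}\label{SToric}
The rays in the fan of a toric weak del Pezzo surface are spanned by the boundary lattice points of a reflexive polygon. There are exactly $16$ such polygons up to $\GL_2(\mathbb Z)$ \cite[\S8.3]{CLS}. Table \ref{TT} contains $16$ toric weak del Pezzo surfaces. Their negative curves lie in the toric boundary, which gives the third and fourth columns. Together with the degree, these columns distinguish the surfaces, so the table is complete.

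A straight cluster is fixed if and only if its proper point and its tangent are preserved. This gives the groups in the cases with a plane model. For $\PP^1\times\PP^1$, apply Blanchard's Lemma to both projections. For $\FF_2$, apply it to the ruling. The kernel of $G\to\PGL_2$ preserves the negative section, so it acts on the complement, the total space of $\mathcal O(2)$, as $H^0(\mathcal O(2))\rtimes\GG_m$. The natural action of $\GL_2$ on $\mathcal O(2)$ has kernel $\mu_2$, whence $G=(\GG_a^3\rtimes\GL_2)/\mu_2$.

\subsection{Weierstrass models}
Place the flex at the point at infinity of the $y$-axis, with tangent $\ell$, and put $z=x/y$, $w=1/y$. After scaling, its branch is $w=z^3+\cdots$. The cubic of Table \ref{TW} reads
$$w+a_1zw+a_3w^2=z^3+a_2z^2w+a_4zw^2.$$
In its expansion $w=z^3+\cdots$, the coefficient of $z^{3+i}$ for $i\leq4$ is $\pm a_i$ plus a polynomial in $a_1,\dots,a_{i-1}$. A constant term $a_6$ in the cubic does not affect these coefficients. So, over any ring, giving the branch modulo $z^m$ is the same as giving $a_1,\dots,a_{m-4}$.

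An element of $G$ preserves $\ell$ and $q_1$, so it has the form $(\alpha x+r,\ \beta y+s'x+t)$. It multiplies the coefficient of $z^3$ by $\beta^2/\alpha^3$, which must be $1$. With $u=\beta/\alpha$, it is therefore a Weierstrass substitution $(u^2x+r,\ u^3y+u^2sx+t)$. These act by the usual formulas \cite[\S III.1]{Si}:
\begin{equation}\label{ETate}
\begin{aligned}
ua_1'&=a_1+2s,\\
u^2a_2'&=a_2-sa_1+3r-s^2,\\
u^3a_3'&=a_3+ra_1+2t,\\
u^4a_4'&=a_4-sa_3+2ra_2-(t+rs)a_1+3r^2-2st.
\end{aligned}
\end{equation}
By Lemma \ref{LJet}, the stabilizer is defined by the first $m-4$ of the equations $a_i'=a_i$. We first use \eqref{ETate} to normalize the $a_i$.

\subsubsection*{Case $p\neq2$}
Arrange $a_1=a_3=0$. The four equations are
$$s=0,\qquad(u^2-1)a_2=3r,\qquad t=0,\qquad(u^4-1)a_4=2ra_2+3r^2.$$
If $p\neq3$, arrange $a_2=0$. Then the second equation is $r=0$, and for $m=8$ the condition $G\neq1$ forces $a_4=0$. If $p=3$, scale to $a_2\in\{0,1\}$. For $a_2=1$, the second equation gives $u=1$ and the fourth gives $r=0$, so $m\leq7$. For $a_2=0$, scale to $a_4\in\{0,1\}$. This gives the columns $p\neq2,3$ and $p=3$ of Table \ref{TW}.

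\subsubsection*{Case $p=2$}
If $a_1\neq0$, arrange $a_1=1$ and $a_2=a_3=0$. The equations successively give
$$u=1,\qquad r=s^2+s,\qquad r=s=0,\qquad t=0.$$
These are $4P$, $3Q$, $2W$, and $m=8$ is impossible. If $a_1=0$, arrange $a_2=0$ and $a_3\in\{0,1\}$, and use a substitution with $r=s^2$ to get $a_4=0$. The first equation is empty, and the others are
$$r=s^2,\qquad(u^3-1)a_3=0,\qquad s^4+a_3s=0.$$
This gives the rest of Table \ref{TW}.

\subsection{Parabolic models}
Write the two clusters as in \eqref{EBent} and \eqref{ETrans}. We can choose coordinates with $a_0=1$ and $c_1=0$. The second cluster is not bent, so $c_2=0$. If $n=4$, a scaling $(ux,u^2y)$ makes $c_3=1$. Translations of $x$ preserve these normalizations. From $m-3\leq n$ and $m+n\leq8$ we get $m\leq5$. Now \eqref{EFix} says that $v=u^2$ and
\begin{equation}\label{EPar}
\begin{gathered}
s=0\ \ (n\geq1),\qquad t=0\ \ (n\geq2),\qquad u^4=1\ \ (n=4),\\
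2r=(u-1)a_1\ \ (m\geq4),\qquad r^2+a_1r=(u^2-1)a_2\ \ (m=5).
\end{gathered}
\end{equation}
For $m=3$, this is the first block of Table \ref{TP}. Let $m\geq4$.

If $p\neq2$, translate to $a_1=0$, so that $r=0$. Then $G\neq1$ forces $n\leq3$, and also $a_2=0$ when $m=5$.

If $p=2$ and $a_1=0$, translate to $a_2=0$. The second line of \eqref{EPar} then reduces to $r^2=0$ for $m=5$.

If $p=2$ and $a_1\neq0$, then $u=1$. The case $m=5$ would give $G=1$, so $m=4$. Unless $n=4$, we can scale to $a_1=1$. These three possibilities are the three columns of Table \ref{TP}.

\subsection{Star models}\label{SStar}
Let $Z_1,Z_2,Z_3$ be the clusters on $\ell$, of lengths $m_1,m_2,m_3$. They are transversal to $\ell$, and we place them in the directions of $y=0$, $x=0$, $x+y=0$. We may renumber them freely. Let $m_0$ be the number of base points over $\Aff^2$. Since $G$ fixes three points of $\ell$, it acts trivially on $\ell$, so its elements have the form $(ux+r,\ uy+t)$. Call the model \emph{centred} if $G$ fixes a point of $\Aff^2(k)$.

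\begin{Lemma}\label{LUncentred}
A star model that is not centred is one of $6C$, $5C$, $4H$, $4E$, $4M$, $3F$, $3K$, $2R$, $1M$. In particular, its group contains $\GG_a$ or $\alpha_2$.
\end{Lemma}

\begin{proof}
The group $G$ fixes all proper base points and the intersection of any two tangents. So $m_0=0$, and we may assume that the lengths are $(m,1,1)$. For $m=1$ we get $6C$. Otherwise write $Z_1$ as in \eqref{ETrans} and translate to $c_1=0$. Then \eqref{EFix} gives $t=0$ and, for $m\geq3$, also $(u^2-1)c_2=0$. Scaling to $c_2\in\{0,1\}$, we get $5C$, $4H$, $4E$, $4M$ for $m\leq3$.

Let $m\geq4$. If $c_2\neq0$, translate $x$ to get $c_3=0$. The coefficient of $x^{-2}$ in \eqref{EFix} then gives $r=0$, so the model is centred. Hence $c_2=0$, and we scale to $c_3=1$. The remaining equations are
\begin{equation}\label{EFlex}
u^3=1,\qquad 2r=(1-u)c_4\ \ (m\geq5),\qquad 3r^2-3c_4r=(u^2-1)c_5\ \ (m=6).
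\end{equation}
For $m=4$ we get $3F$ and $3K$. If $m\geq5$ and $p\neq2$, we can translate to $c_4=0$, so $r=0$ and the model is centred. If $p=2$, then $u=1$, and $m=5$ is $2R$. For $m=6$, the condition $G\neq1$ forces $c_4=0$. Translating to $c_5=0$ gives $1M$.
\end{proof}

From now on, $G$ fixes the origin $o$, so it is a subgroup scheme of the group $\GG_m$ of homotheties. By Lemma \ref{LUncentred}, \emph{every} star model of $X$ is then centred. Since $G$ fixes no other point of $\Aff^2$, the base points over $\Aff^2$ form a single cluster $Z_0$ at $o$. We write $E_{j,1},E_{j,2},\dots$ for the chain over $Z_j$.

We may assume $m_0\leq2$. Indeed, let $m_0\geq3$, so that $m_3=1$ after renumbering. In suitable linear coordinates $Z_0$ lies on $w=cz^2+\cdots$, and $(u-1)c=0$ on $G$. Thus $c=0$, and the tangent $T$ of $Z_0$ is a $(-2)$-curve missing $Z_1,Z_2,Z_3$. So $(T,E_{0,3},\dots,E_{0,m_0})$ is a tail at $\ell$. Using it in place of $(E_{3,1})$ in Lemma \ref{LTails}, we get a star model with $m_0=2$.

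Write each of $Z_1,Z_2,Z_3$ as in \eqref{ETrans}, in linear coordinates adapted to its direction. Homotheties fix $Z_0$, so by \eqref{EFix} the stabilizer is defined by
\begin{equation}\label{EWeight}
(u^i-1)c_i=0\quad\text{for all coefficients $c_i$ of $Z_1,Z_2,Z_3$.}
\end{equation}
In particular $c_1=0$, so all tangents pass through $o$. A bent cluster has $c_2\neq0$ and a flex has $c_3\neq0$. This leaves three cases.

\subsubsection*{Case 1: all clusters are straight}
Then $G=\GG_m$, and we only have to respect $N\leq8$ and the bound of three base points on each line through $o$. If $m_0=0$, then all $m_j\leq3$, and at least two of them exceed $1$ because the model is centred. If $m_0\geq1$, then all $m_j\leq2$. If $m_0=2$ and the tangent of $Z_0$ passes through a base point at infinity, we number that cluster $Z_3$, and then $m_3=1$. These are the $17$ entries $[u]$ of Table \ref{TS}.

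\subsubsection*{Case 2: $Z_1$ is a flex}
Then $p=3$ and $G=\mu_3$. The tangent $T_1$ of $Z_1$ passes through $o$ and already contains three base points, so $m_0=0$. By \eqref{EWeight}, we can take $Z_1$ on $y=x^{-2}$, and $Z_2,Z_3$, which have length at most $3$, are straight. The lengths $(4,1,1)$ give the uncentred model $3K$. There remain the last five rows of Table \ref{TC} and the lengths $(5,2,1)$. In the latter model, let $T_2$ be the tangent of $Z_2$. Then $E_{1,3}$ has the disjoint tails
$$(E_{1,2},E_{1,1},\ell,E_{3,1}),\qquad(E_{1,4},E_{1,5}),\qquad(T_1,T_2).$$
So $X$ also has a star model with lengths $(4,2,2)$, and it is $1E$.

\subsubsection*{Case 3: $Z_1$ is bent}
Then $p=2$ and $G=\mu_2$. Consider any star model of $X$ in which $Z_1$ is bent, allowing $m_0>2$ for the moment. The tangent $T_1$ passes through two points of $Z_1$ and through $o$, hence not through a second point of $Z_0$. So $E_{1,2}$ has the disjoint tails
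$$(E_{1,1},\ell,E_{2,1},\dots,E_{2,m_2}),\qquad(E_{1,3},\dots,E_{1,m_1}),\qquad(T_1,E_{0,1},\dots,E_{0,m_0}).$$
They give a star model with lengths $(m_2+2,\,m_1-2,\,m_0+1;\,m_3-1)$. Among $E_{1,2}$ and the curves in these tails, $E_{3,1}$ meets only $\ell$. It therefore becomes a line through exactly two points of the new first cluster, which is again bent.

This change of model interchanges the two pairs
$$(m_1-2,\ m_0+1)\quad\text{and}\quad(m_2,\ m_3).$$
Since we can also renumber $Z_2$ and $Z_3$, we may assume that both pairs are non-increasing and that the sum of the first is at most that of the second. The four entries are positive, with total $N-1\leq7$. So the first pair is $(1,1)$ or $(2,1)$, that is,
$$m_0=0,\qquad m_1\in\{3,4\},\qquad m_2\geq m_3,\qquad m_2+m_3\geq m_1-1.$$
The lengths $(3,1,1)$ give the uncentred model $4M$. By \eqref{EWeight} every $c_3$ vanishes, so a cluster of length $4$ is bent, and $(3,4,1)$ is a renumbering of $(4,3,1)$. The other possibilities are the lengths in the middle block of Table \ref{TC}. After scaling, $Z_1$ lies on $xy=1$, $Z_2$ on $x=\lambda/y$, and $Z_3$ on $x+y=0$.

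The value of $\lambda$ matters only if $m_2=3$, and it remains to remove $\lambda=1$. If $m_1=4$, this value puts seven base points on a conic. If $m_1=3$, consider the quadratic involution $(x,y)\mapsto(x+1/y,\,y)$. Its base points are the three points of $Z_1$, so it lifts to an automorphism of their blow-up. It preserves $Z_3$ and replaces $\lambda$ by $\lambda+1$. Hence $\lambda=1$ and $\lambda=0$ give the same surface.

\medskip
Conversely, all models retained in Cases 1--3 are centred. Each has a base point at $o$ or two tangents through $o$, except for $2K$ and $1F$, where \eqref{EFlex} gives $r=0$. So \eqref{EWeight} does compute their groups.

\subsection{Existence and negative curves}\label{SCurves}
Let $X$ be one of the blow-ups in Tables \ref{TW}--\ref{TC}. A line through two base points is a tangent or joins two proper base points, and in the listed models none of these contains four. The exceptional chains and the negative lines are visible from the tables. It remains to find the negative curves of degree $\delta\geq2$. We will see that no conic passes through seven base points, so $X$ is a weak del Pezzo surface by (F1).

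\subsubsection*{Case $\dim G>0$}
Negative curves are $G$-stable. If $G$ contains one of the translation groups $[r]$, $[t]$, the only stable integral plane curves are lines. Otherwise $G$ contains $[u]=\GG_m$. A stable integral curve is then a line, a cubic $y^2=cx^3$ in Table \ref{TW}, or a parabola $y=cx^2$ in Table \ref{TP}. The cubic is smooth at infinity, so its self-intersection on $X$ is at least $9-8$. The parabola misses the second cluster, so it is negative only if $m=5$ and $c=1$, and then it is a $(-1)$-curve.

\subsubsection*{Case $\dim G=0$}
These are $1M$ and the last two blocks of Table \ref{TC}. The multiplicities of a curve do not increase along a cluster, and for $\delta\geq2$ their sum over any three collinear base points is at most $\delta$. Hence a conic meets at most two clusters, and it passes through at most two points of a cluster that is not bent.

So conics through five or more base points occur only if $G=\mu_2$. Such a conic either contains four points of $Z_1$ and one more base point, or three points of one cluster and two of another. These five points determine it, so it is one of the following. Multiplicities are listed along $Z_1\,|\,Z_2\,|\,Z_3$ and are to be truncated to the actual lengths.
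$$\begin{array}{lll}
C_1\colon&xy=1&(1,1,1,1\,|\,1,1,0\,|\,0,0)\\
C_2\colon&y(x+y)=1&(1,1,1,1\,|\,0,0,0\,|\,1,1)\\
C_3\colon&xy=\lambda&(1,1,0,0\,|\,1,1,1\,|\,0,0)\\
C_4\colon&x(x+y)=\lambda&(0,0,0,0\,|\,1,1,1\,|\,1,1)
\end{array}$$
Here $C_3$ and $C_4$ occur only for $\lambda\neq0$. None passes through seven base points, so (F1) and (F2) apply.

Now let $\delta\geq3$. The inequality for $\ell$ excludes the types $(3;2,1^7)$ and $(6;3,2^7)$, so we know all $(-2)$-curves. For the other types it forces $N=8$ and leaves only these candidates:
\begin{itemize}
\item a cubic missing a cluster of length $1$;
\item a quartic whose double points are the first three points of one cluster;
\item a quintic that has only simple points on one of the clusters.
\end{itemize}
By (F2), it suffices to test them against the $(-2)$-curves.

If $Z_1$ is a flex, every cluster of length at least $3$ begins with three collinear points. This excludes all candidates except the cubics $x^2y=1$ and $(x+y)^2y=1$ for the lengths $(6,1,1)$. These two are $(-1)$-curves on $1F$ and $1M$.

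Let $G=\mu_2$. For the lengths $(3,3,2)$ there are three candidates, represented by
$$\begin{array}{lll}
Q_1\colon&(xy+1)^2+y^2(xy+\lambda)=0&(2,2,2\,|\,1,1,1\,|\,1,1)\\
Q_2\colon&(xy+\lambda)^2+x^2(xy+1)=0&(1,1,1\,|\,2,2,2\,|\,1,1)\\
Q_3\colon&x(xy+1)^2+y(xy+\lambda)^2=0&(2,2,2\,|\,2,2,2\,|\,1,1).
\end{array}$$
For $(4,2,2)$, the $(-2)$-curves $C_1$ and $C_2$ exclude all candidates. For $(4,3,1)$, the $(-2)$-curve $C_1$ excludes all but $(4;1,1,1,1\,|\,2,2,2\,|\,1)$, which is again represented by $Q_2$. If $m_2=3$ and $\lambda=0$, the $(-2)$-curve $x=0$ excludes $Q_2$ and $Q_3$. The negative curves with $\delta\geq2$ are therefore as follows.
$$\begin{array}{|c|l||c|l|l|}\hline
\text{Case}&(-1)\text{-curves}&\text{Case}&(-1)\text{-curves}&(-2)\text{-curves}\\ \hline
3N&C_1&1K&C_1,C_2,Q_1&\\
2O&C_1,C_2&2P&C_2&C_1\\
2N&C_1,C_3&1N&&C_1,C_2\\
2Q&C_1&1L&C_2,C_3,Q_2&C_1\\
1J&C_1,C_2,C_3,C_4,Q_1,Q_2,Q_3&1O&C_2&C_1\\ \hline
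\end{array}$$

In every case, the remaining $(-1)$-curves are the last curves of the exceptional chains and the lines through exactly two base points. The remaining $(-2)$-curves are the other exceptional curves and the lines through three base points. This gives the Dynkin types and the numbers of lines in all tables.

\subsection{Moduli}
Two cases in the same characteristic differ in degree, Dynkin type, number of lines or $h^0(X,T_X)$. So they have no surface in common, and a case without parameter is a single surface.

In each of the nine other cases, blowing up sections gives a family $X_\lambda$ over an open subset of $\Aff^1$. We show that each isomorphism class occurs finitely often in it. A weak del Pezzo surface has finitely many negative curves, hence finitely many plane models with ordered clusters, up to $\PGL_3(k)$. It therefore suffices to see that, for fixed $\lambda$, a projectivity can carry the ordered clusters of $X_\lambda$ to those of $X_{\lambda'}$ for only finitely many $\lambda'$.

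In the seven centred families such a projectivity is a homothety. It preserves the tangent at $o$, and it preserves the ratio of the coefficients $c_2$ of $Z_2$ and $Z_1$. So $\lambda'=\lambda$. For $2R$, the expansion that gave \eqref{EFlex} yields $u^3=1$ and $\lambda'=u\lambda$. For $1Q$, the expansion that gave \eqref{EPar} yields $u^4=1$ and $\lambda'=u\lambda$. This completes the proof of the Main Theorem. \qed

\begin{Remark}
The embedding $G\subseteq\PGL_3$ depends on the plane model. To recover the matrices printed in \cite{MS}, use the homogeneous coordinates $(y:x:1)$ in Tables \ref{TW} and \ref{TP} and for $3F$, $2R$, $1M$. Use $(x:y:1)$ for the other star models, except for $3K$, $2J$, $2K$, $1F$, $1G$. In these five cases, compose with the quadratic map $(1:xy:y)$. Its base points are the first two points of $Z_1$ and the first point of $Z_2$, so the result is again a plane model. In it, $(ux+r,\,uy)$ with $u^3=1$ acts by
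$$\begin{pmatrix}1&&\\&e&f\\&&e^2\end{pmatrix},\qquad e=u^2,\quad f=ur.$$
\end{Remark}

\end{document}
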